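\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{clm}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}

\title{Balanced two-colourings of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

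\begin{abstract}
A graph is \emph{$n$-balanced} if every set of at least half of its vertices contains both a clique and an independent set of order $n$. In 1999, Erd\H{o}s and Gy\'arf\'as showed that the smallest order $g_2(n)$ of such a graph lies between $(2-o(1))n^2$ and $4n^2$, where the upper bound comes from a square grid.

We prove that $g_2(n)\le(\e+o(1))n^2$, so the grid is far from optimal. More generally, we ask for a clique in every $p$-fraction of the vertices and an independent set in every $(1-p)$-fraction. We determine the smallest order asymptotically whenever $p\notin(1/\e,1-1/\e)$. For $p=1/2$, a gap between the constants $2$ and $\e$ remains. Our graphs are built from stars and matchings in sparse random hypergraphs, and the constant $\e$ comes from Feige's inequality for sums of independent random variables.

\medskip
\noindent\textbf{Keywords:} Ramsey Theory, balanced colourings, hypergraph matchings
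\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Split and balanced colourings}

An $r$-colouring of the edges of $K_N$ is \emph{$(r,n)$-split} if the vertices can be partitioned into sets $V_1,\dots,V_r$ so that no $V_i$ contains a copy of $K_n$ in colour $i$. The pigeonhole principle provides a simple obstruction to this. Call a colouring \emph{$(r,n)$-balanced} if every set of at least $N/r$ vertices contains a copy of $K_n$ in each of the $r$ colours; such a colouring cannot be split. Erd\H{o}s and Gy\'arf\'as~\cite{EG} introduced both notions, along with the problem of determining the smallest order $f_r(n)$ of a non-split colouring and the smallest order $g_r(n)$ of a balanced one. F\"uredi and Ramamurthi~\cite{FR} later extended their study to hypergraphs.

These colourings arise in several parts of Ramsey Theory. By work of Burr, Erd\H{o}s, and Lov\'asz~\cite{BEL} and of Fox, Grinshpun, Liebenau, Person, and Szab\'o~\cite{FGLPS}, the smallest minimum degree of a minimal Ramsey graph for $K_{n+1}$ equals a $K_{n+1}$-free analogue of $f_r(n)$. For many colours, the best upper bounds on this parameter are obtained by constructing balanced patterns~\cite{AMSV,DL}. The case $n=2$ is the subject of a well-known conjecture from~\cite{EG}, which Xia and Szeider~\cite{XS} recently verified for five colours. Finally, graphs with large cliques and independent sets in all subsets of a given size appear in a problem of Erd\H{o}s and Hajnal, studied by Alon and Sudakov~\cite{AS} and by Alon, Buci\'c, and Sudakov~\cite{ABS}.

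\subsection{Two colours}

We shall be concerned with the case $r=2$, and we identify a red/blue colouring with its red graph. Here the split problem has an exact solution, namely $f_2(n)=n^2$~\cite{EG}. For the balanced problem, the original bounds differ by a factor of two.

\begin{theorem}[Erd\H{o}s and Gy\'arf\'as~\cite{EG}]\label{thm:EG}
For every $n\ge2$ we have $2n(n-1)<g_2(n)\le(2n-1)^2$.
\end{theorem}

For the upper bound, take a square grid of side $2n-1$ and join two points when they lie in the same row. Any half of the points has $n$ points in some row and $n$ points in some column. This is the two-colour version of the standard construction from the parallel classes of an affine plane. As far as we are aware, neither of the leading constants in Theorem~\ref{thm:EG} has been improved.

There is a reason to take the grid seriously. Suppose that the vertices of an $N$-vertex graph can be covered evenly by cliques of order $s$, and also by independent sets of order $s$. Since a clique and an independent set share at most one vertex, we have $s^2\le N$. Averaging over these covers only yields $s/2$ vertices inside a given half, and so no argument of this kind can beat the constant $4$.

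\subsection{Results}

Our main result shows that one can nevertheless do considerably better.

\begin{theorem}\label{thm:main}
As $n\to\infty$, we have $g_2(n)\le(\e+o(1))n^2$, where $\e=2.718\ldots$
\end{theorem}

The pigeonhole argument that links balanced and split colourings does not require the two colours to have the same threshold. It only needs the thresholds to add up to $N$, and we shall prove Theorem~\ref{thm:main} in this generality.

\begin{definition}\label{def:balanced}
Let $n\ge2$ and $p\in(0,1)$. An $N$-vertex graph is \emph{$(n,p)$-balanced} if every set of at least $pN$ vertices contains a clique of order $n$ and every set of at least $(1-p)N$ vertices contains an independent set of order $n$. We write $g(n,p)$ for the smallest order of an $(n,p)$-balanced graph.
\end{definition}

Thus $g_2(n)=g(n,1/2)$, and taking complements shows that $g(n,p)=g(n,1-p)$. A rectangular grid gives $g(n,p)\le(1+o(1))\frac{n^2}{p(1-p)}$. We improve on this for every $p$.

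\begin{theorem}\label{thm:general}
Fix $p\in(0,1)$ and let $p_0=\min\{p,1-p\}$. As $n\to\infty$, the following bounds hold:
\begin{enumerate}[label=(\alph*)]
\item\label{thm:general:sharp} $g(n,p)=(1+o(1))\dfrac{n^2}{p_0}$ \hfill if $p_0\le1/\e$.
\item\label{thm:general:middle} $\dfrac{n(n-1)}{p_0}<g(n,p)\le(\e+o(1))n^2$ \hfill if $p_0>1/\e$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is the case $p=1/2$ of part~\ref{thm:general:middle}. We stress that we do not determine the asymptotics of $g_2(n)$ itself, as our lower bound is that of Erd\H{o}s and Gy\'arf\'as. Part~\ref{thm:general:sharp} shows, however, that their simple argument gives the right answer for almost three quarters of the values of $p$.

To escape the averaging barrier, we take the vertices of our graph to be the edges of a sparse random hypergraph, and join two of them when they are disjoint. Stars are then independent sets, and play the part of the columns of the grid. The cliques are the matchings. There are exponentially many of these, and a nearly perfect matching survives the deletion of any $1/\e$-fraction of the hyperedges. This gives part~\ref{thm:general:sharp}. For part~\ref{thm:general:middle}, we join one such graph to the complement of another, in such a way that a matching on either side can be combined with a star on the other.

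\begin{rem}
The constant $\e$ relies on the recent sharp form of Feige's inequality due to Fu, Han, Wang, Yan, Zhang, and Zhou~\cite{FHWYZZ}, which we state as Theorem~\ref{thm:feige}. This is not needed to beat the grid. As we explain in Remark~\ref{rem:samuels}, a classical result of Samuels already gives $g_2(n)\le3.15n^2$ for large $n$.
\end{rem}

\subsection{Organisation of the paper}

The lower bounds in Theorem~\ref{thm:general} are proved in Section~\ref{sec:lower}. Section~\ref{sec:hypergraphs} deals with matchings in arbitrary subgraphs of a sparse random hypergraph. We use these in Section~\ref{sec:constructions} to construct balanced graphs, and Section~\ref{sec:concluding} contains some open problems.

\subsection{Notation}

A \emph{$d$-graph} is a $d$-uniform hypergraph, and we identify it with its set of edges. For a vertex $v$ of a $d$-graph $\cH$, the \emph{star} $\cH(v)$ is the set of edges containing $v$. We write $\cH_d(z,M)$ for the random $d$-graph on $z$ vertices in which each $d$-set is an edge independently with probability $M/\binom zd$, so that $M$ is the expected number of edges. Given a function $w$ on the vertices and an edge $a$, we set $w(a)=\sum_{v\in a}w(v)$. An event holds \emph{a.a.s.}\ if its probability tends to $1$.

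\section{The lower bound}\label{sec:lower}

The lower bound in Theorem~\ref{thm:EG} carries over to all $p$, and we include the short proof.

\begin{prop}\label{prop:lower}
For all $n\ge2$ and $p\in(0,1)$ we have $g(n,p)>n(n-1)/\min\{p,1-p\}$.
\end{prop}

\begin{proof}
Let $G$ be an $(n,p)$-balanced graph on $N$ vertices. A union of at most $n-1$ cliques contains no independent set of order $n$, and therefore has fewer than $(1-p)N$ vertices. More than $pN$ vertices then lie outside this union, and they contain a further clique of order $n$. We can thus greedily choose $n-1$ disjoint cliques of order $n$, and their union shows that $n(n-1)<(1-p)N$. The same argument in the complement of $G$ gives $n(n-1)<pN$.
\end{proof}

\section{Properties of sparse random hypergraphs}\label{sec:hypergraphs}

Our aim in this section is to bound from below the matching number of every subgraph of $\cH_d(z,M)$ of a given relative density, where $M=\Theta(z^2)$. We follow the approach of Alon, Frankl, Huang, R\"odl, Ruci\'nski, and Sudakov~\cite{AFHRRS}, who used linear programming duality to turn problems about matchings in dense hypergraphs into problems about sums of independent random variables.

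\subsection{Tools}

We begin with a standard form of the Chernoff bound (see~\cite[Theorem~2.1]{JLR}).

\begin{lemma}\label{lem:chernoff}
If $S$ is a binomial random variable with mean $\mu$, and $t>0$, then
\[\Pr(|S-\mu|\ge t)\le2\exp\left(-\frac{t^2}{2\mu+t}\right).\]
\end{lemma}

A \emph{fractional matching} of a hypergraph $\cH$ is a function $t\colon\cH\to[0,1]$ with $\sum_{a\ni v}t(a)\le1$ for every vertex $v$, and its \emph{size} is $\sum_at(a)$. Kahn's version of the Frankl--R\"odl--Pippenger theorem allows us to round fractional matchings that put little weight on each pair of vertices.

\begin{theorem}[Kahn~\cite{Kahn}]\label{thm:kahn}
For all $d\ge2$ and $\eta>0$ there is some $\gamma>0$ with the following property. If a $d$-graph has a fractional matching $t$ of size $\nu$ such that $\sum_{a\supseteq\{u,v\}}t(a)\le\gamma$ for all distinct vertices $u$ and $v$, then it has a matching of size at least $(1-\eta)\nu$.
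\end{theorem}

Our last tool is an inequality whose case $\delta=1$ was conjectured by Feige~\cite{Feige}. It is also a special case of an older conjecture of Samuels~\cite{Samuels}.

\begin{theorem}[Fu, Han, Wang, Yan, Zhang, and Zhou~\cite{FHWYZZ}]\label{thm:feige}
Let $\xi_1,\dots,\xi_d$ be independent non-negative random variables, each with mean at most $1$, and let $\delta\ge1$. Then
\[\Pr(\xi_1+\dots+\xi_d<d+\delta)\ge\left(1-\frac1{d+\delta}\right)^d.\]
\end{theorem}

Dividing the variables by $x$ and taking $\delta=1/x-d$ gives the form we shall use.

\begin{cor}\label{cor:feige}
Let $0<x\le\frac1{d+1}$, and let $\xi_1,\dots,\xi_d$ be independent non-negative random variables, each with mean at most $x$. Then $\Pr(\xi_1+\dots+\xi_d\ge1)\le1-(1-x)^d$.
\end{cor}

\subsection{Matching lemma}

In a random $d$-graph on $z$ vertices, the edges meeting a fixed set of $xz$ vertices form a subgraph of relative density about $1-(1-x)^d$, and this subgraph has no matching of size larger than $xz$. The next lemma shows that this example is asymptotically extremal.

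\begin{lemma}\label{lem:matching}
Fix $d\ge3$, $C\ge1$, and $\eta\in(0,1)$. Let $z^2/C\le M\le Cz^2$ and $\cH\sim\cH_d(z,M)$. With probability $1-o(1/z)$, the following holds for all $0<x\le\frac1{d+1}$: every $\cU\subseteq\cH$ with
\begin{equation}\label{eq:dense}
|\cU|>\left(1-(1-x)^d+2\eta\right)|\cH|
\end{equation}
contains a matching of size at least $(x-3\eta)z$.
\end{lemma}

\begin{proof}
Let $Z$ be the vertex set, let $L=\lceil1/\eta\rceil$, and let $\mathcal W$ be the set of functions from $Z$ to $\{0,\frac1L,\frac2L,\dots,1\}$. For $w\in\mathcal W$, let $\pi(w)$ be the probability that $w(v_1)+\dots+w(v_d)\ge1$, where $v_1,\dots,v_d$ are independent uniformly random vertices. We first check that, with probability $1-o(1/z)$,
\begin{enumerate}[label=(\roman*)]
\item\label{it:size} $|\cH|=(1+o(1))M$,
\item\label{it:codeg} every pair of vertices lies in at most $\sqrt z$ edges, and
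\item\label{it:quasi} for every $w\in\mathcal W$, at most $(\pi(w)+\eta)|\cH|$ edges $a$ satisfy $w(a)\ge1$.
\end{enumerate}
Property~\ref{it:size} is immediate from Lemma~\ref{lem:chernoff}. The number of edges through a given pair is binomial with mean $O(1)$, and so exceeds $\sqrt z$ with probability $\exp(-\Omega(\sqrt z))$. This gives~\ref{it:codeg}. For a given $w\in\mathcal W$, the number of edges $a$ with $w(a)\ge1$ is binomial with mean $(\pi(w)+O(1/z))M$. It therefore exceeds $(\pi(w)+\eta/2)M$ with probability $\exp(-\Omega(z^2))$. As $|\mathcal W|=(L+1)^z$, property~\ref{it:quasi} follows from a union bound and~\ref{it:size}.

Now assume that these three properties hold, and let $x$ and $\cU$ satisfy~\eqref{eq:dense}. Set $\kappa=z/(\eta^2|\cH|)$, and let $\nu$ be the largest size of a fractional matching of $\cU$ in which every edge has weight at most $\kappa$. By linear programming duality, there is a function $w\colon Z\to[0,\infty)$ such that
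\begin{equation}\label{eq:dual}
\nu=\sum_{v\in Z}w(v)+\kappa\sum_{a\in\cU}\max\{0,1-w(a)\}.
\end{equation}
Since $\nu\le z$, at most $z/(\kappa\eta)=\eta|\cH|$ edges $a\in\cU$ have $w(a)<1-\eta$. Define $w'\in\mathcal W$ by
\[w'(v)=\min\left\{1,\ \frac1L\left\lceil\frac{Lw(v)}{1-\eta}\right\rceil\right\}.\]
Every edge with $w(a)\ge1-\eta$ has $w'(a)\ge1$. By~\eqref{eq:dense}, there are more than $(1-(1-x)^d+\eta)|\cH|$ such edges, and so~\ref{it:quasi} gives $\pi(w')>1-(1-x)^d$. Corollary~\ref{cor:feige} then implies that the average of $w'$ is greater than $x$. Together with~\eqref{eq:dual}, this yields
\[x<\frac1z\sum_{v\in Z}w'(v)\le\frac{\nu}{(1-\eta)z}+\eta,\]
that is, $\nu>(1-\eta)(x-\eta)z$.

Finally, by~\ref{it:size} and~\ref{it:codeg}, our fractional matching puts weight at most $\kappa\sqrt z=O(z^{-1/2})$ on each pair of vertices. For large $z$, Theorem~\ref{thm:kahn} therefore provides a matching in $\cU$ of size at least $(1-\eta)\nu\ge(x-3\eta)z$.
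\end{proof}

\subsection{Resilient hypergraphs}

When $d$ is large, Lemma~\ref{lem:matching} says that a subgraph of relative density $f$ has a matching covering roughly a $\min\{1,-\ln(1-f)\}$-fraction of the vertices. It will suffice to replace the logarithm by its tangent at $f=1-1/\e$. We therefore define the non-decreasing function
\[\psi(f)=\min\{1,\ 2-\e+\e f\},\]
and note that $\psi(f)=1$ precisely when $f\ge1-1/\e$.

\begin{definition}[Resilient]\label{def:resilient}
A non-empty $d$-graph $\cH$ on $z$ vertices is \emph{$\eps$-resilient} if every $\cU\subseteq\cH$ contains a matching of size at least $\big(\psi(|\cU|/|\cH|)-\eps\big)\frac zd$.
\end{definition}

\begin{cor}\label{cor:resilient}
Fix $\eps\in(0,1)$, $C\ge1$, and an integer $d\ge12/\eps$. If $z^2/C\le M\le Cz^2$, then $\cH\sim\cH_d(z,M)$ is $\eps$-resilient with probability $1-o(1/z)$.
\end{cor}

\begin{proof}
Assume that $\cH$ is non-empty and satisfies the conclusion of Lemma~\ref{lem:matching} with $\eta=\eps/(6d)$. Given $\cU\subseteq\cH$, set $f=|\cU|/|\cH|$ and $\mu=\psi(f)-\eps/2$. There is nothing to prove if $\mu\le0$. Otherwise let $x=\mu/d$. Since $\mu\le1-\eps/2\le\frac d{d+1}$, we have $0<x\le\frac1{d+1}$.

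We have $\e^{\mu}(1-x)^d\ge(1-x^2)^d\ge1-1/d$, while convexity gives $\e^{-\mu}\ge(2-\mu)/\e$. As $\mu\le2-\e+\e f-\eps/2$, it follows that
\[(1-x)^d\ge\frac{2-\mu}{\e}-\frac1d\ge1-f+\frac{\eps}{2\e}-\frac{\eps}{12}>1-f+2\eta.\]
Thus~\eqref{eq:dense} holds, and $\cU$ has a matching of size at least $(x-3\eta)z=(\psi(f)-\eps)\frac zd$.
\end{proof}

\section{Constructing balanced graphs}\label{sec:constructions}

We now prove the upper bounds in Theorem~\ref{thm:general}. Throughout this section we fix $\eps\in(0,\frac1{10})$ and set
\[d=\lceil12/\eps\rceil\qquad\text{and}\qquad m=\left\lceil\frac n{1-5\eps}\right\rceil.\]
All asymptotics are as $n\to\infty$, with $p$ and $\eps$ fixed.

\subsection{One hypergraph}

When the two thresholds are far apart, a single resilient hypergraph is enough.

\begin{proof}[Proof of Theorem~\ref{thm:general}\ref{thm:general:sharp}]
The lower bound is Proposition~\ref{prop:lower}. For the upper bound, we may assume by symmetry that $p\ge1-1/\e$. By Lemma~\ref{lem:chernoff} and Corollary~\ref{cor:resilient}, there is an $\eps$-resilient $d$-graph $\cH$ with $dm$ vertices and $N=(1+o(1))m^2/(1-p)$ edges. Let $G$ be the graph with vertex set $\cH$ in which two hyperedges are adjacent if and only if they are disjoint.

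Let $\cU\subseteq\cH$. If $|\cU|\ge pN$, then $\psi(|\cU|/N)=1$. Hence $\cU$ contains a matching of size at least $(1-\eps)m\ge n$, which is a clique in $G$. If $|\cU|\ge(1-p)N$, then some vertex of $\cH$ lies in at least $d|\cU|/(dm)\ge(1-o(1))m\ge n$ members of $\cU$, and these form an independent set in $G$. Thus $G$ is $(n,p)$-balanced. Since $\eps$ can be taken arbitrarily small, the result follows.
\end{proof}

\begin{rem}\label{rem:samuels}
For $d=4$, Corollary~\ref{cor:feige} follows from the work of Samuels~\cite{Samuels,Samuels2}; see~\cite[Section~2]{AFHRRS}. Hence Lemma~\ref{lem:matching} holds for $d=4$ without any appeal to Theorem~\ref{thm:feige}. Take $x=0.159$, for which $1-(1-x)^4<1/2$, together with $z=\lceil6.29n\rceil$, $M=3.149n^2$, and a sufficiently small $\eta$. A.a.s., every half of the edges of $\cH_4(z,M)$ then contains a matching of size at least $(x-3\eta)z\ge n$ and a star of size at least $(2-o(1))M/z\ge n$. Therefore $g_2(n)\le3.15n^2$ for all large $n$.
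\end{rem}

\subsection{Joining two hypergraphs}

Now suppose that $1/\e<p<1-1/\e$. Let $\tau=\frac{\e p-1}{\e-2}\in(0,1)$, so that
\begin{equation}\label{eq:tau}
\e p=1+(\e-2)\tau\qquad\text{and}\qquad\e(1-p)=1+(\e-2)(1-\tau).
\end{equation}
Take disjoint sets $X$ and $Y$ of size $dm$, and make the following choices independently. Let $\cA\sim\cH_d(dm,\tau\e m^2)$ have vertex set $X$, and let $\cB\sim\cH_d(dm,(1-\tau)\e m^2)$ have vertex set $Y$. Colour each pair in $X\times Y$ red with probability $\tau$, and blue otherwise. For $y\in Y$ and $x\in X$, set
\begin{align*}
X_y&=\{x'\in X:(x',y)\text{ is red}\},&\cA_y&=\{a\in\cA:a\subseteq X_y\},\\
Y_x&=\{y'\in Y:(x,y')\text{ is blue}\},&\cB_x&=\{b\in\cB:b\subseteq Y_x\}.
\end{align*}
We regard $\cA_y$ as a $d$-graph with vertex set $X_y$, and $\cB_x$ as a $d$-graph with vertex set $Y_x$.

Define a graph $G$ with vertex set $\cA\cup\cB$ as follows:
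\begin{itemize}
\item two members of $\cA$ are adjacent if and only if they are disjoint,
\item two members of $\cB$ are adjacent if and only if they intersect, and
\item $a\in\cA$ and $b\in\cB$ are adjacent if and only if $a\subseteq X_y$ for some $y\in b$.
\end{itemize}
In other words, $a$ and $b$ are adjacent when the $d\times d$ array $a\times b$ has a red column. An array with a blue row has no red column, and this is what allows stars and matchings to be combined in both colours.

\begin{lemma}\label{lem:homogeneous}
Let $x\in X$ and $y\in Y$.
\begin{enumerate}[label=(\alph*)]
\item\label{lem:homogeneous:clique} Every matching in $\cA$ is a clique in $G$, and so is the union of the star $\cB(y)$ with any matching in $\cA_y$.
\item\label{lem:homogeneous:independent} Every matching in $\cB$ is independent in $G$, and so is the union of the star $\cA(x)$ with any matching in $\cB_x$.
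\end{enumerate}
\end{lemma}

\begin{proof}
Only the pairs with one member in $\cA$ and one in $\cB$ need checking. If $a\in\cA_y$ and $b\in\cB(y)$, then $a$ and $b$ are adjacent by definition. If $a\in\cA(x)$ and $b\in\cB_x$, then $(x,y')$ is blue for every $y'\in b$. Hence $x\in a\setminus X_{y'}$ for every $y'\in b$, and so $a$ and $b$ are not adjacent.
\end{proof}

We next record the typical properties of our random choices.

\begin{lemma}\label{lem:typical}
A.a.s.\ the following hold, uniformly over all distinct $y,y'\in Y$:
\begin{enumerate}[label=(P\arabic*)]
\item\label{P:sizes} $|\cA|=(1+o(1))\tau\e m^2$, $|\cB|=(1+o(1))(1-\tau)\e m^2$, and $|\cB(y)|\le3m$,
\item\label{P:samples} $|X_y|=(\tau+o(1))dm$, $|\cA_y|=(\tau^d+o(1))|\cA|$, and $|\cA_y\cap\cA_{y'}|=(\tau^{2d}+o(1))|\cA|$, and
\item\label{P:resilient} $\cA$ and $\cA_y$ are $\eps$-resilient.
\end{enumerate}
The same is true with the roles of $(X,\cA,\tau)$ and $(Y,\cB,1-\tau)$ exchanged.
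\end{lemma}

\begin{proof}
The quantities in~\ref{P:sizes} are binomial, with $\Ex|\cB(y)|=(1-\tau)\e m$, so this property follows from Lemma~\ref{lem:chernoff} and a union bound. In the same way, a.a.s.\ $|X_y|=(\tau+o(1))dm$ and $|X_y\cap X_{y'}|=(\tau^2+o(1))dm$ for all distinct $y,y'\in Y$.

Condition on a colouring of $X\times Y$ with these properties, and recall that $\cA$ is independent of the colouring. The variables $|\cA_y|$ and $|\cA_y\cap\cA_{y'}|$ are then binomial with means $(\tau^d+o(1))\tau\e m^2$ and $(\tau^{2d}+o(1))\tau\e m^2$, and another union bound gives~\ref{P:samples}. Moreover, each $\cA_y$ is distributed as $\cH_d(z,M)$ with $z=\Theta(m)$ and $M=\Theta(m^2)$, where the implicit constants do not depend on $y$. By Corollary~\ref{cor:resilient}, each of the $dm+1$ hypergraphs in~\ref{P:resilient} fails to be $\eps$-resilient with probability $o(1/m)$. This gives~\ref{P:resilient}, and the last assertion follows by symmetry.
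\end{proof}

\subsection{Finding cliques and independent sets}

It remains to show that the graph we have built is balanced.

\begin{proof}[Proof of Theorem~\ref{thm:general}\ref{thm:general:middle}]
The lower bound is again Proposition~\ref{prop:lower}. For the upper bound, fix an outcome satisfying Lemma~\ref{lem:typical}. The graph $G$ then has $N=(\e+o(1))m^2$ vertices. Since $\eps$ can be taken arbitrarily small, it suffices to show that $G$ is $(n,p)$-balanced when $n$ is large.

Let $\cU\subseteq\cA\cup\cB$ have size at least $pN$, and set $f=|\cU\cap\cA|/|\cA|$. All of the error terms below are independent of $\cU$. If $f\ge1-1/\e$, then by~\ref{P:resilient} there is a matching of size at least $(1-\eps)m\ge n$ in $\cU\cap\cA$, and this is a clique. We may therefore assume that $f<1-1/\e$. Our first step is to show that almost all of the hypergraphs $\cA_y$ inherit this density. Let
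\[T=\{y\in Y:|\cU\cap\cA_y|<(f-\eps)|\cA_y|\}.\]

\begin{clm}\label{clm:sampling}
We have $|T|=O(1)$.
\end{clm}

\begin{proof}
For $y\in Y$, define $h_y\colon\cA\to\mathbb R$ by $h_y(a)=\mathbf 1[a\in\cA_y]-\tau^d$. We have $\sum_ah_y(a)^2\le|\cA|$, while~\ref{P:samples} gives $\sum_ah_y(a)h_{y'}(a)=o(|\cA|)$ for $y\ne y'$. Hence $h=\sum_{y\in T}h_y$ satisfies
\[\sum_{a\in\cA}h(a)^2\le\big(|T|+o(1)|T|^2\big)|\cA|.\]
On the other hand, for every $y\in T$ we have
\[\sum_{a\in\cU\cap\cA}h_y(a)<(f-\eps)|\cA_y|-\tau^df|\cA|=-\big(\eps\tau^d+o(1)\big)|\cA|.\]
Summing over $y\in T$ and applying the Cauchy--Schwarz inequality, we obtain
\[\big(\eps\tau^d+o(1)\big)^2|T|^2\le|T|+o(1)|T|^2.\]
Thus $|T|\le2(\eps\tau^d)^{-2}$ when $n$ is large.
\end{proof}

Each member of $\cU\cap\cB$ lies in $d$ of the $dm$ stars $\cB(y)$. By Claim~\ref{clm:sampling} and~\ref{P:sizes}, the stars with $y\in T$ have total size $O(m)$. We can therefore choose $y\in Y\setminus T$ such that
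\begin{equation}\label{eq:star}
|\cU\cap\cB(y)|\ge\frac{d|\cU\cap\cB|-O(m)}{dm}=\frac{|\cU\cap\cB|}m-O(1).
\end{equation}
Since $y\notin T$ and $\cA_y$ is $\eps$-resilient, $\cU\cap\cA_y$ contains a matching $\mathcal M$ of size at least $(\psi(f-\eps)-\eps)|X_y|/d$. As $f<1-1/\e$, we have $\psi(f-\eps)-\eps\ge2-\e+\e f-4\eps$. Using~\ref{P:samples} and then~\ref{P:sizes}, we deduce that
\begin{equation}\label{eq:match}
|\mathcal M|\ge(2-\e+\e f-4\eps)\tau m-o(m)\ge\frac{|\cU\cap\cA|}m-(\e-2)\tau m-4\eps m-o(m).
\end{equation}
By Lemma~\ref{lem:homogeneous}\ref{lem:homogeneous:clique}, the set $\mathcal M\cup(\cU\cap\cB(y))$ is a clique contained in $\cU$. Adding~\eqref{eq:star} and~\eqref{eq:match}, and recalling~\eqref{eq:tau}, we find that its order is at least
\[\frac{|\cU|}m-(\e-2)\tau m-4\eps m-o(m)\ge\big(\e p-(\e-2)\tau-4\eps-o(1)\big)m=(1-4\eps-o(1))m\ge n.\]

Finally, suppose that $|\cU|\ge(1-p)N$. We repeat the argument with $(X,\cA,\tau,p)$ and $(Y,\cB,1-\tau,1-p)$ exchanged, now using Lemma~\ref{lem:homogeneous}\ref{lem:homogeneous:independent} and the second identity in~\eqref{eq:tau}. This produces an independent set of order at least $n$ in $\cU$. Hence $G$ is $(n,p)$-balanced, which completes the proof of Theorem~\ref{thm:general}, and with it that of Theorem~\ref{thm:main}.
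\end{proof}

\section{Concluding remarks and open problems}\label{sec:concluding}

We have determined $g(n,p)$ asymptotically for $p\notin(1/\e,1-1/\e)$, and have shown that $(\e+o(1))n^2$ vertices suffice for all other $p$. The main task that remains is to close the gap at $p=1/2$.

\begin{question}
Does $g_2(n)/n^2$ converge? If so, where in the interval $[2,\e]$ does the limit lie?
\end{question}

The proof of Proposition~\ref{prop:lower} can only be tight at $p=1/2$ if one cannot pack many cliques or many independent sets of order noticeably larger than $n$. Almost all of the graph would then have clique and independence numbers close to $n$, and deleting half of the vertices would hardly reduce either. Our graphs do not behave in this way, since a star loses half of its members when a random half of the vertices is deleted. This leads us to ask whether the range in Theorem~\ref{thm:general}\ref{thm:general:sharp} is best possible.

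\begin{question}
Is it true that $\liminf_{n\to\infty}g(n,p)/n^2>1/p$ whenever $1/\e<p\le1/2$?
\end{question}

Finally, for a fixed number $r\ge3$ of colours, affine planes give $g_r(n)\le(r^2+o(1))n^2$. Our saving comes from letting one colour occupy almost all pairs within a hypergraph, and only one colour can do so at a time.

\begin{question}
Let $r\ge3$ be fixed. Is $\limsup_{n\to\infty}g_r(n)/n^2<r^2$?
\end{question}

\end{document}
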